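\documentclass[12pt]{amsart}

\usepackage{amssymb,latexsym}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\renewcommand\>{\rangle}
\newcommand\<{\langle}
\newcommand\CC{\mathbb{C}}
\newcommand\KK{\mathbb{K}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\OO{\mathcal{O}}
\newcommand\kk{\Bbbk}
\newcommand\mm{{\mathfrak m}}
\newcommand\nn{{\mathfrak n}}
\newcommand\pp{{\mathfrak p}}
\newcommand\qq{{\mathfrak q}}
\newcommand\PP{{\mathfrak P}}
\newcommand\fQ{{\mathfrak Q}}
\newcommand\fD{{\mathfrak D}}
\newcommand\yy{{\mathbf y}}
\newcommand\del{\partial}
\newcommand\minus{\smallsetminus}
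\newcommand\Lotimes{\otimes^{\mathrm L}}
\newcommand\spot{{\scriptscriptstyle\bullet}}

\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\Frac{Frac}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\fldim{fl.\!dim}
\DeclareMathOperator\trdeg{tr.\!deg}

\begin{document}

\title{Flat dimension of absolute integral closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The absolute integral closure $R^+$ of the polynomial ring $R =
\CC[x,y]$ has infinite flat dimension, unlike its analogue in
characteristic~$p$.  For a complete local domain~$R$ with perfect
residue field, $R^+$ has finite flat dimension exactly when
$\dim(R \otimes \QQ) \leq 1$, leaving aside surfaces over fields of
finite transcendence degree over~$\QQ$.  Over the graded absolute
integral closure of $\CC[x,y]$, the residue field itself has infinite
flat dimension.  One theorem from characteristic~$p$ does survive: an
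excellent local domain $R \supseteq \QQ$ is regular if a single higher
Tor of $R^+$ against the residue field vanishes.  This answers a
question of Bhatt, Iyengar, and Ma for excellent rings.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

\subsection*{Overview}
Adjoining all roots of the variables to a polynomial ring yields a
non-noetherian ring of finite flat dimension.  This paper determines
what happens when the roots of all monic polynomials are adjoined, to
form the absolute integral closure~$R^+$.  In characteristic~$p$ the
flat dimension is known to remain finite.  The main result is that in
characteristic~$0$ it does not: if $\pp$ is a prime of height at
least~$2$ in a noetherian domain~$R$, with residue field $\kappa(\pp)$
of characteristic~$0$, then
$$
  \fldim R^+ \geq \trdeg_\QQ \kappa(\pp)
$$
(Theorem~\ref{t:main}).  Thus $\CC[x,y]^+$ and $\ZZ_p[[x,y]]^+$ have
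infinite flat dimension (Corollary~\ref{c:infinite}).  Together with an
upper bound for $p$-torsion modules (Proposition~\ref{p:torsion}), this
classifies the complete local domains with perfect residue field whose
absolute integral closures have finite flat dimension, apart from one
family of surfaces (Theorem~\ref{t:classify}).  In the graded setting
the failure is already visible in the residue field
(Theorem~\ref{t:residue}).  In the positive direction, the flat
dimension of $R^+$ as a module over~$R$ detects regularity in
characteristic~$0$, as it does in characteristic~$p$
(Theorem~\ref{t:regular}).

Two questions are not settled here: the flat dimension of
$\QQ[x,y]^+$, and that of the residue field of the ungraded ring
$\CC[[x,y]]^+$.  See Remarks~\ref{r:Qbar} and~\ref{r:ungraded}.

\subsection*{Background}
Geist and Miller \cite{gm} resolve the residue field of a real-exponent
polynomial ring by an ``open Koszul complex'', a direct limit of Koszul
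complexes on ever higher roots of the variables.  They trace such
limits to Aberbach and Hochster \cite{ah}, who used them to prove that
the residue field of $R^+$ has finite flat dimension when $R$ is a
complete local domain of characteristic~$p$.  The present paper starts
from that common construction and asks how far its conclusion reaches.
No result of \cite{gm} is used.

In characteristic~$p$ it reaches all modules.  Bhatt and Scholze proved
that perfections of finitely generated algebras over perfect fields
have finite global dimension \cite[Section~11]{bs17}, and Asgharzadeh
deduced finiteness of flat dimensions over~$R^+$ \cite{asg}.  These
proofs rest on the Frobenius map.  In characteristic~$0$, the ring
$R^+$ is known to be incoherent from dimension~$2$ on
\cite{ah,pat22}.  But so are many rings of finite flat dimension, and
to my knowledge neither a bound nor an obstruction was known, for
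general modules or for the residue field.

A third theorem in characteristic~$p$, due to Bhatt, Iyengar, and Ma
\cite{bim}, is that an excellent local domain~$R$ with residue
field~$\kk$ is regular if $\Tor_i^R(R^+,\kk) = 0$ for some $i \geq 1$.
They asked whether this holds for local domains containing~$\QQ$.  The
closest earlier result that I know is Patankar's, for graded rings of
dimension~$2$ \cite{pat24}.

\subsection*{Methods}
A lower bound requires a Tor class that survives in every finite
extension of a given ring.  The classes used here are detected by
differential forms over~$\QQ$, via the Hochschild--Kostant--Rosenberg
map \cite{hkr} (Lemma~\ref{l:forms}).  Such forms exist in every degree,
even on a surface, because transcendental constants have nonzero
differentials.  They survive because forms have traces
\cite[Section~16]{kunz} and the degree of an extension is invertible
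(Lemma~\ref{l:trace}).  The use of traces of forms as obstructions goes
back to Mumford's theorem on zero-cycles \cite{mumford}, and the use of
differentials of constants to Bloch's work on that theorem
\cite{bloch}.

The maximal ideal does not move when constants are differentiated, so
the residue field needs another idea.  It is resolved by forms, with
contraction against the Euler derivation as the differential, and what
moves is the line bundle that defines the grading.  The upper bound
adapts the diagonal argument of \cite{bs17} to perfectoid rings.  The
regularity criterion uses cyclic covers, as in \cite[Section~3]{ev}, to
split height one primes off of~$R^+$.

\subsection*{Motivations}
Finite flat dimension is a standard substitute for smoothness in the
absence of noetherian hypotheses.  Much of the power of perfect rings
comes from the fact that every variety in characteristic~$p$ becomes
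smooth in this sense on a limit of finite covers.  The ring $R^+$ is
the largest such limit, and so it is the natural candidate for the same
role in characteristic~$0$.  The results here rule it out.  They also
rule out any replacement with a uniform bound: for each~$m$ there is a
normal surface all of whose integral extension domains have flat
dimension at least~$m$ (Proposition~\ref{p:surface}).

\subsection*{Notation}
Rings are commutative.  The flat dimension $\fldim B$ of a ring~$B$ is
the supremum of the flat dimensions of its modules.  For a domain~$R$,
the ring $R^+$ is the integral closure of~$R$ in an algebraic closure
of $\Frac R$.  For a $\QQ$-algebra~$B$, write $\Omega^m_B =
\bigwedge^m \Omega_{B/\QQ}$.

Let $F \subseteq F'$ be an algebraic extension of fields of
characteristic~$0$.  Each derivation of~$F$ extends uniquely to~$F'$.
The \emph{normalized trace} $\tr\colon F' \to F$ sends an element to
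the average of its conjugates.  It is $F$-linear and fixes~$F$.  If $S
\supseteq \QQ$ is a normal domain, then $\tr$ splits the inclusion
of~$S$ into any integral extension domain.

\section{Infinite flat dimension}\label{s:infinite}

\begin{lemma}\label{l:forms}
Let $I = \<f_1,\dots,f_m\>$ be an ideal in a $\QQ$-algebra~$B$.  If
$df_1 \wedge \dots \wedge df_m \notin I\Omega^m_B$, then
$\Tor^B_m(B/I,B/I) \neq 0$.
\end{lemma}
\begin{proof}
The Tor modules are the homology of the bar complex, whose terms are
$B/I \otimes B^{\otimes j} \otimes B/I$, with tensor products
over~$\QQ$.  The map
$$
  \mu\colon a \otimes b_1 \otimes \dots \otimes b_m \otimes c
  \longmapsto ac\, db_1 \wedge \dots \wedge db_m
  \in \Omega^m_B/I\Omega^m_B
$$
vanishes on boundaries, since the Leibniz rule makes the image of a
boundary a telescoping sum.  The chain
$$
  \zeta = \sum_{\pi \in \mathfrak S_m} \sgn(\pi)\;
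  1 \otimes f_{\pi(1)} \otimes \dots \otimes f_{\pi(m)} \otimes 1
$$
is a cycle: its outer faces vanish because $f_i \in I$, and its inner
faces cancel in pairs because $B$ is commutative.  Finally,
$\mu(\zeta) = m!\, df_1 \wedge \dots \wedge df_m \neq 0$.
\end{proof}

The derivations in the next lemma acquire poles on ramified covers.
The point is that their determinant has a pole no worse than that of a
single derivation.

\begin{lemma}\label{l:trace}
Let $S \supseteq \QQ$ be a normal noetherian domain with derivations
$\del_1,\dots,\del_m\colon S \to S$, and let $A$ be an integral
extension domain of~$S$.  The $S$-linear map
$$
  \rho\colon \Omega^m_A \to \Frac S, \qquad
  b\, db_1 \wedge \dots \wedge db_m \longmapsto
  \tr\big(b \det(\del_i b_j)\big)
$$
takes values in~$S$.
\end{lemma}
\begin{proof}
The map is well defined because each $\del_i$ extends to a derivation
of $\Frac A$.  Fix $b,b_1,\dots,b_m \in A$.  As $S$ is normal, it
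suffices to show that the trace lies in the localization~$V$ of~$S$ at
each height one prime.  Let $V'$ be the integral closure of~$V$ in the
field generated by these elements over $\Frac S$, and let $\fD$ be the
different of $V'$ over~$V$.

The residue extensions are separable, so locally on~$V'$ the module
$\Omega_{V'/V}$ is cyclic and annihilated by~$\fD$
\cite[Chapter~III, Sections~6 and~7]{serre}.  Locally, then,
$\Omega^1_{V'}$ is generated by the image of $\Omega^1_V$ and one more
form~$\theta$, and $\fD\theta$ lies in the $V'$-span of that image.  A
nonzero wedge product of these generators involves $\theta$ at most
once.  Hence $\fD\,\Omega^m_{V'}$ lies in the $V'$-span of the image
of~$\Omega^m_V$.  Contracting against $\del_1,\dots,\del_m$, which
preserve~$V$, gives $b\det(\del_i b_j) \in \fD^{-1}$.  The trace
carries $\fD^{-1}$ into~$V$ by definition of the different.
\end{proof}

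\begin{example}\label{e:surface}
Let $K$ be a field of characteristic~$0$ with elements
$\lambda_1,\dots,\lambda_m$ that are algebraically independent
over~$\QQ$.  Set
$$
  S = K[[x,y]][z_0,\dots,z_m]\big/
  \<z_j^{m+1} - x - jy \mid j = 0,\dots,m\>.
$$
This ring is local and free of finite rank over $K[[x,y]]$, so it is
Cohen--Macaulay.  A height one prime of $K[[x,y]]$ contains at most one
of the forms $x + jy$, and that form generates it.  Over such a prime,
$S$ is therefore \'etale, or \'etale over an Eisenstein extension.  It
follows that $S$ is a normal domain.  Let
$$
  I = \<f_1,\dots,f_m\> \subseteq S, \quad\text{where }
  f_j = z_j - \lambda_j z_0.
$$
There is a $K$-algebra map $S \to K[z]/\<z^{m+1}\>$ with $x,y \mapsto
0$ and $z_0 \mapsto z$, sending $z_j \mapsto \lambda_j z$ for $j \geq
1$.  It kills~$I$, so $z_0^m \notin I$.
\end{example}

\begin{prop}\label{p:surface}
If $A$ is any integral extension domain of the ring~$S$ in
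Example~\ref{e:surface}, then $df_1 \wedge \dots \wedge df_m \notin
I\Omega^m_A$.  In particular, $\fldim A \geq m$.
\end{prop}
\begin{proof}
Choose derivations $\del_i$ of~$K$ with $\del_i\lambda_j =
\delta_{ij}$.  Let them act on $K[[x,y]]$ through the coefficients.
They extend to~$S$ with $\del_i z_j = 0$, so $\del_i f_j =
-\delta_{ij} z_0$.  The map $\rho$ in Lemma~\ref{l:trace} sends
$I\Omega^m_A$ into~$I$, but it sends $df_1 \wedge \dots \wedge df_m$ to
$(-z_0)^m \notin I$.  The last claim follows from Lemma~\ref{l:forms}.
\end{proof}

\begin{thm}\label{t:main}
Let $R$ be a noetherian domain with a prime~$\pp$ of height at
least~$2$ whose residue field $\kappa(\pp)$ has characteristic~$0$.
Then $\fldim R^+ \geq \trdeg_\QQ \kappa(\pp)$.
\end{thm}
\begin{proof}
The ring $(R_\pp)^+$ is a localization of~$R^+$, and localization does
not increase flat dimension.  So assume that $R$ is local with maximal
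ideal~$\pp$; then $R \supseteq \QQ$.  Fix $\lambda_1,\dots,\lambda_m
\in R$ with algebraically independent residues, and a system of
parameters $x,y,x_3,\dots,x_d$.

Let $R'$ be a $2$-dimensional domain quotient of $\widehat
R/\<x_3,\dots,x_d\>$.  By the Cohen structure theorem, $R'$ has a
coefficient field~$K$ containing the images of the~$\lambda_j$, and
$R'$ is module-finite over $K[[x,y]]$.  By lying over, the map $R \to
R'$ extends to a homomorphism from $R^+$ to $A = (R')^+$.

Choose $z_0,\dots,z_m \in R^+$ with $z_j^{m+1} = x + jy$, and set $f_j
= z_j - \lambda_j z_0$ for $j \geq 1$.  The images of the~$z_j$ define
a $K[[x,y]]$-algebra map $S \to A$, with $S$ as in
Example~\ref{e:surface}.  It is injective because $S$ is a domain
finite over $K[[x,y]]$.  The form $df_1 \wedge \dots \wedge df_m$ does
not lie in $\<f_1,\dots,f_m\>\,\Omega^m_{R^+}$, since otherwise its
image in $\Omega^m_A$ would contradict Proposition~\ref{p:surface}.
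Lemma~\ref{l:forms} now gives $\fldim R^+ \geq m$.
\end{proof}

\begin{cor}\label{c:infinite}
The ring $R^+$ has infinite flat dimension if $R$ is
\begin{enumerate}
\item a noetherian domain of dimension at least~$2$ that contains a
field of infinite transcendence degree over~$\QQ$, such as~$\CC$; or
\item a complete local domain of dimension at least~$3$ whose fraction
field has characteristic~$0$.
\end{enumerate}
\end{cor}
\begin{proof}
In the first case, apply Theorem~\ref{t:main} to any prime of
height~$2$.  In the second, choose a system of parameters
$x_1,\dots,x_d$, with $x_1 = p$ if the residue characteristic is $p >
0$.  Let $\pp \supseteq \<x_2,\dots,x_d\>$ be a prime with $\dim R/\pp
= 1$.  It has height $d - 1 \geq 2$ and does not contain~$x_1$.  Thus
$R/\pp$ is a complete local domain of dimension~$1$ whose fraction
field has characteristic~$0$.  That field is uncountable, so it has
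infinite transcendence degree.
\end{proof}

\section{Residue characteristic \texorpdfstring{$p$}{p}}\label{s:p}

The obstruction in Section~\ref{s:infinite} lives at primes of residue
characteristic~$0$.  This section shows that there is none elsewhere.
A hat here denotes derived $p$-adic completion, which changes nothing
in characteristic~$p$.  The following facts about perfectoid rings are
used; see \cite[Section~2.1]{cs} and \cite[Section~3]{bim}.  Perfect
rings of characteristic~$p$ count as perfectoid.
\begin{enumerate}[label=(P\arabic*)]
\item Perfectoid rings are reduced and $p$-adically complete.
\item The completion of a filtered colimit of perfectoid rings is a
perfectoid ring.  So is the completion of $P_1 \Lotimes_P P_2$, for
maps $P \to P_i$ of perfectoid rings.  (The vanishing of higher
homology comes from \cite[Lemma~3.16]{bs17} by tilting.)
\item If $P$ is perfectoid, then so is the completion of
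$P[t^{1/p^\infty}]$.
\item Every perfectoid ring has a $p$-completely faithfully flat map to
a perfectoid ring over which every nonconstant monic polynomial has a
root.  This is Andr\'e's flatness lemma \cite[Theorem~7.14]{bs22}.
\end{enumerate}

\begin{prop}\label{p:torsion}
Let $R$ be a complete local domain of dimension~$d$ with perfect
residue field~$\kk$ of characteristic $p > 0$.  Every $R^+$-module
annihilated by~$p$ has flat dimension at most $2d + 1$.
\end{prop}
\begin{proof}
Write $A = R^+$.  The ring $R$ is finite over $D = \kk[[x_1,\dots,x_d]]$
or over $D = W(\kk)[[x_2,\dots,x_d]]$; in the latter case set $x_1 =
p$.  Let $D_\infty \subseteq A$ be obtained from~$D$ by adjoining
compatible $p$-power roots of $x_1,\dots,x_d$.  It is a directed union
of regular local rings of dimension~$d$, so $\fldim D_\infty \leq d$.
The completions of $D_\infty$ and~$A$ are perfectoid
\cite[Section~3]{bim}.  By (P2), so is the completion $\widehat T$ of
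$T = A \Lotimes_{D_\infty} A$.

Say that a complex~$X$ has \emph{amplitude at most~$e$} if $H \Lotimes
X$ has no homology above degree~$e$ whenever $H$ is a module
annihilated by~$p$.  This condition is unchanged by completing~$X$, it
passes to filtered colimits, and it descends along $p$-completely
faithfully flat maps.  For $A$-modules $M$ and~$N$,
$$
  M \Lotimes_A N \simeq (M \Lotimes_{D_\infty} N) \Lotimes_T A.
$$
If $pM = 0$, then the homology of $M \Lotimes_{D_\infty} N$ is
annihilated by~$p$ and lies in degrees at most~$d$.  It therefore
suffices to prove that $\widehat A$ has amplitude at most $d + 1$
over~$\widehat T$.  Choose $\widehat T \to P$ as in (P4), and let $P'$
be the completion of $\widehat A \Lotimes_{\widehat T} P$.  By descent,
it suffices to bound the amplitude of $P'$ over~$P$.

Let $J$ be the kernel of the multiplication map $A \otimes_{D_\infty} A
\to A$.  By (P2), $P'$ is perfectoid, so it is initial among perfectoid
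$P$-algebras in which $J$ vanishes.  For each $f \in J$, choose
compatible $p$-power roots of~$f$ in~$P$, and set
$$
  K_f = P \Lotimes_{P[t^{1/p^\infty}]} P,
$$
where $t^{1/p^i}$ maps to $f^{1/p^i}$ on the left and to~$0$ on the
right.  The ideal $\<t^{1/p^\infty}\>$ is a directed union of free
modules, so $K_f$ is represented by a flat complex of length~$1$.  For
a finite subset $F \subseteq J$, let $P_F$ be the completion of the
derived tensor product over~$P$ of the $K_f$ for $f \in F$.  It has
amplitude at most~$|F|$.  By (P1)--(P3), it is initial among perfectoid
$P$-algebras in which $F$ vanishes, and it depends only on the radical
of $\<F\>$.

The ring $A \otimes_{D_\infty} A$ is integral over~$D$, so $F$ lies in
a noetherian subring of dimension at most~$d$.  In such a ring every
ideal is generated up to radical by $d + 1$ of its elements.  Hence
every $P_F$ has amplitude at most $d + 1$.  By (P2) and the universal
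properties, $P'$ is the completed colimit of the~$P_F$, so it obeys the
same bound.
\end{proof}

In characteristic~$p$, Proposition~\ref{p:torsion} recovers the
finiteness in \cite{bs17,asg}, by the same argument.  In the next
statement the zero ring has dimension~$-1$.

\begin{thm}\label{t:classify}
Let $R$ be a complete local domain with perfect residue field~$\kk$.
If $\dim R = 2$ and $\kk \supseteq \QQ$, assume that $\trdeg_\QQ \kk$
is infinite.  Then $R^+$ has finite flat dimension if and only if
$\dim(R \otimes_\ZZ \QQ) \leq 1$.
\end{thm}
\begin{proof}
If $\dim(R \otimes \QQ) \geq 2$, then $\Frac R$ has characteristic~$0$,
and either $\dim R \geq 3$ or else $\dim R = 2$ and $R$ contains a copy
of~$\kk$.  Corollary~\ref{c:infinite} applies in both cases.

If $\dim(R \otimes \QQ) \leq 1$, then $R^+ \otimes \QQ$ is zero, a
field, or a directed union of Dedekind domains, so its flat dimension
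is at most~$1$.  This settles the case $R \supseteq \QQ$.  Otherwise
$\kk$ has characteristic $p > 0$.  For any $R^+$-module~$M$, the kernel
and cokernel of $M \to M \otimes \QQ$ are directed unions of iterated
extensions of modules annihilated by~$p$.  Proposition~\ref{p:torsion}
bounds their flat dimensions, and hence that of~$M$, in terms of $\dim
R$.
\end{proof}

\begin{remark}\label{r:Qbar}
The excluded surfaces are not decided by these methods, and neither are
finitely generated $\QQ$-algebras of dimension at least~$2$.  They lack
the infinitely many independent derivations that
Corollary~\ref{c:infinite} requires.  Mumford's theorem has the same
dependence on transcendence degree, and its analogue over
$\overline\QQ$ is expected to fail.  So it is conceivable that
$\QQ[x,y]^+$ has finite flat dimension.
\end{remark}

\section{The graded residue field}\label{s:graded}

Fix an algebraically closed field~$\kk$ and the standard graded ring $R
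= \kk[x_1,\dots,x_d]$, with $d \geq 2$.

\begin{defn}\label{d:graded}
The \emph{graded absolute integral closure} $A$ of~$R$ is the
$\QQ$-graded integral extension domain of~$R$ into which every such
extension has a graded $R$-algebra embedding \cite[Section~4]{hh}.  It
has $A_0 = \kk$ and $A_t = 0$ for $t < 0$.  Its graded maximal ideal is
$\mm = \bigoplus_{t > 0} A_t$.
\end{defn}

The ring $A$ contains the polynomial ring with nonnegative rational
exponents.  In characteristic~$p$, the open Koszul complex on the roots
of the variables resolves $\kk = A/\mm$ over~$A$, as in \cite{ah}.
From now on $\kk$ has characteristic~$0$.  Let $E$ be the Euler
derivation of~$A$, which multiplies $A_t$ by~$t$, and let $\iota$ be
contraction of forms against~$E$.

\begin{lemma}\label{l:euler}
Set $W_0 = A$, and for $j \geq 1$ let $W_j \subseteq \Omega^j_A$ be the
sum of the graded pieces of positive degree.  Then $(W_\spot,\iota)$ is
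a resolution of\/~$\kk$ by $A$-modules.
\end{lemma}
\begin{proof}
The map $\iota$ is $A$-linear and preserves degrees.  On forms of
degree~$t$, Cartan's formula reads $\iota d + d\iota = t$.  Hence
$W_\spot$ is exact in every degree $t > 0$.  Its degree~$0$ part is
$A_0 = \kk$.
\end{proof}

\begin{example}\label{e:abelian}
Suppose $\lambda_1,\dots,\lambda_n \in \kk$ are algebraically
independent over~$\QQ$, and choose derivations $\del_i$ of~$\kk$ with
$\del_i\lambda_j = \delta_{ij}$.  They act on the structure sheaf of
every $\kk$-variety obtained by base change from~$\QQ$.  Let $C$ be the
elliptic curve $\upsilon^2 = \xi^3 + 1$, and let $p_j \in C(\kk)$ be a
point with $\xi(p_j) = \lambda_j$.  On $X = C^n$ consider the very
ample line bundle
$$
  L = \OO_C(3p_1) \boxtimes \dots \boxtimes \OO_C(3p_n).
$$
Thus $X$ is constant, while $L$ moves in $n$ independent directions.
Choose $v_0,\dots,v_n \in H^0(X,L)$ with no common zero.  In a local
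trivialization of~$L$, form the determinant
$$
  \Delta = \det\big(v_a,\ \del_1 v_a,\ \dots,\ \del_n v_a\big)_{a=0}^n.
$$
Changing the trivialization by a unit~$u$ multiplies $\Delta$
by~$u^{n+1}$, as column operations show.  So $\Delta \in
H^0(X,L^{n+1})$.
\end{example}

\begin{lemma}\label{l:Delta}
There are no sections $h_a \in H^0(X,L^n)$ with $\Delta = \sum_a v_a
h_a$.
\end{lemma}
\begin{proof}
The map of sheaves $\OO_X^\times \to \OO_X$ given by $u \mapsto \del_i
u/u$ sends the class of~$L$ to a class $\eta_i \in H^1(X,\OO_X)$.  To
compute it, note that $\xi - \lambda_j$ is a local equation for~$p_j$.
The corresponding map on~$C$ therefore sends $\OO_C(p_j)$, up to sign,
to the class of the principal part $\delta_{ij}/(\xi - \lambda_j)$
at~$p_j$.  For $i = j$ this class is nonzero, since no rational
function on~$C$ has just one simple pole.  Hence $\eta_i$ is pulled
back from a nonzero class on the $i^{\mathrm{th}}$ factor of~$X$.  The
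K\"unneth formula gives $\eta_1 \cup \dots \cup \eta_n \neq 0$.

On the affine cover of~$X$ by the sets $\{v_a \neq 0\}$, the class
$\eta_i$ is represented, up to sign, by the \v Cech cocycle $\del_i
\log(v_b/v_a)$.  Divide row~$a$ of~$\Delta$ by~$v_a$ and subtract
consecutive rows to get
$$
  \frac{\Delta}{v_0 \cdots v_n}
  = \det\big(\del_i \log(v_a/v_{a-1})\big)_{a,i=1}^n.
$$
The right side is the \v Cech $n$-cocycle that represents
$$
  \pm\sum_\pi \sgn(\pi)\,\eta_{\pi(1)} \cup \dots \cup \eta_{\pi(n)}
  = \pm\, n!\ \eta_1 \cup \dots \cup \eta_n \neq 0.
$$
An equation $\Delta = \sum_a v_a h_a$ would make the left side a
coboundary.
\end{proof}

\begin{prop}\label{p:functional}
Suppose $d - 1 \leq n \leq \trdeg_\QQ \kk$.  There is a graded subring
$S \subseteq A$, with elements $v_0,\dots,v_n \in S_1$ and an
$S$-linear map $\rho\colon \Omega^{n+1}_A \to S$, such that
$$
  \rho \circ \iota = 0
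  \qquad\text{and}\qquad
  \rho(dv_0 \wedge \dots \wedge dv_n) \notin \<v_0,\dots,v_n\> S.
$$
\end{prop}
\begin{proof}
Use the notation of Example~\ref{e:abelian}.  Choose a very ample line
bundle $M$ on~$X$, defined over~$\QQ$, such that $M \otimes L^{-t}$ is
ample for $0 \leq t \leq n + 1$.  Let $Y \subseteq X$ be a smooth
complete intersection of $n - d + 1$ divisors in~$|M|$, all defined
over~$\QQ$.  Kodaira vanishing gives $H^j(X,L^t \otimes M^{-i}) = 0$
for $j < n$ and $i \geq 1$, with $t$ in the stated range.  Since $Y$
has codimension less than~$n$, its Koszul resolution shows that
\begin{equation}\label{eq:restrict}
  H^0(X,L^t) \cong H^0(Y,L^t) \qquad\text{for } 0 \leq t \leq n + 1.
\end{equation}
In particular $Y$ is connected.  Its section ring $S = \bigoplus_t
H^0(Y,L^t)$ is a normal graded domain of dimension~$d$.  Any $d$
sections of~$L$ with no common zero on~$Y$ make $S$ a finite graded
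extension of~$R$, so $S$ may be regarded as a subring of~$A$.  By
\eqref{eq:restrict} and Lemma~\ref{l:Delta}, the restriction
of~$\Delta$ does not lie in $\<v_0,\dots,v_n\> S$.

The derivations $\del_i$ act on~$\OO_Y$.  Extend them to $\Frac S =
\kk(Y)(v_0)$ by $\del_i v_0 = 0$, and from there to $\Frac A$.  Define
$$
  \rho(b\, db_0 \wedge \dots \wedge db_n) =
  \tr\Big(b \det\big(Eb_a,\ \del_1 b_a,\ \dots,\ \del_n b_a
  \big)_{a=0}^n\Big) \in \Frac S.
$$
Then $\rho \circ \iota = 0$, because contracting twice against~$E$
gives zero, and $\rho(dv_0 \wedge \dots \wedge dv_n) = \Delta|_Y$.

It remains to see that $\rho$ takes values in~$S$.  Fix an index~$c$.
The determinant is unchanged when each $\del_i$ is replaced by $\del_i
- (\del_i v_c/v_c)E$.  This derivation kills~$v_c$ and agrees
with~$\del_i$ on~$\kk(Y)$.  So it preserves the ring $S[v_c^{-1}] =
\OO_Y(\{v_c \neq 0\})[v_c^{\pm 1}]$, as does~$E$.  By
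Lemma~\ref{l:trace}, the values of~$\rho$ lie in $S[v_c^{-1}]$.  The
intersection of these rings over all~$c$ is~$S$, since the $v_c$ have
no common zero and $\dim Y \geq 1$.
\end{proof}

\begin{thm}\label{t:residue}
Let $A$ be the graded absolute integral closure of
$\kk[x_1,\dots,x_d]$, where $d \geq 2$ and $\kk$ is algebraically
closed of characteristic~$0$.  If $d - 1 \leq n \leq \trdeg_\QQ \kk$,
then the $A$-module $\kk$ has flat dimension at least $n + 1$.  In
particular, if $\kk = \CC$ then it has infinite flat dimension.
\end{thm}
\begin{proof}
Take $S$, $v_0,\dots,v_n$, and $\rho$ from
Proposition~\ref{p:functional}.  Let $\KK_\spot$ be the Koszul complex
of $v_0,\dots,v_n$ over~$A$, with exterior generators $e_0,\dots,e_n$.
Since $\iota(dv_a) = v_a$, sending $e_a \mapsto dv_a$ defines a chain
map $\varphi\colon \KK_\spot \to W_\spot$.

Suppose that $\kk$ has flat dimension at most~$n$.  Let $F_\spot$ be a
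free resolution of~$\kk$, so the image $Z$ of $F_n \to F_{n-1}$ is
flat.  Lift the augmentation $\KK_0 \to \kk$ to a chain map $\KK_\spot
\to F_\spot$.  The induced map $\KK_n \to Z$ factors through the
finitely presented cokernel of $\KK_{n+1} \to \KK_n$.  By flatness, the
map from this cokernel factors through a free module \cite{lazard}, so
it lifts to~$F_n$.  Using this lift in degree~$n$ gives a chain map
$\KK_\spot \to F_\spot$ that is zero in degree $n + 1$.  Compose it
with a comparison map $F_\spot \to W_\spot$ to obtain $\psi\colon
\KK_\spot \to W_\spot$ with $\psi_{n+1} = 0$.

The complex $\KK_\spot$ is free, and $W_\spot$ is a resolution by
Lemma~\ref{l:euler}.  So $\varphi$ and $\psi$, which lift the same
augmentation, differ by a homotopy~$h$.  Evaluating on $e_0 \wedge
\dots \wedge e_n$ gives
$$
  dv_0 \wedge \dots \wedge dv_n = \iota h(e_0 \wedge \dots \wedge e_n)
  + \sum_a (-1)^a v_a\,
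  h(e_0 \wedge \dots \widehat{e_a} \dots \wedge e_n).
$$
Applying $\rho$ contradicts Proposition~\ref{p:functional}.
\end{proof}

\begin{remark}\label{r:ungraded}
Theorem~\ref{t:residue} shows that the graded form of the
Aberbach--Hochster theorem fails in characteristic~$0$.  The proof does
not extend to the residue field of $\CC[[x,y]]^+$, because the Euler
derivation has poles on covers whose branch locus is not a cone.
\end{remark}

\section{Detecting regularity}\label{s:regular}

Traces have so far prevented flat dimensions from being finite.  Here
they force regularity, by producing many direct summands of~$R^+$.

\begin{lemma}\label{l:summand}
Let $T \supseteq \QQ$ be an excellent normal semilocal domain.  Every
height one prime $\PP \subseteq T$ is isomorphic to a direct summand of
the $T$-module~$T^+$.
\end{lemma}
\begin{proof}
If $\PP$ is maximal, then it is invertible and hence isomorphic to~$T$,
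which is a summand.  So assume that $\PP$ is not maximal.  Below, $\fQ$
ranges over the other height one primes, and $\nu_\PP$ and $\nu_\fQ$
are the associated valuations.  The first step is to find $f \in \Frac
T$ and $n \geq 1$ with
\begin{equation}\label{eq:f}
  \nu_\PP(f) = -n
  \qquad\text{and}\qquad
  0 \leq \nu_\fQ(f) < n \ \text{ for all } \fQ.
\end{equation}
Choose $a,b \in T$ with $\nu_\PP(a/b) = -1$ and all $\nu_\fQ(a/b) \geq
0$.  For each maximal ideal $\nn \ni b$, extend $b$ to a system of
parameters $b,\yy$ of~$T_\nn$.  Let $n \geq 1$ exceed the lengths of
the finitely many rings $T_\nn/\<b,\yy\>$.  Since $\PP$ is not maximal,
there is an element $w \notin \PP$ in so high a power of the Jacobson
radical that $w \in \nn\<b,\yy\>T_\nn$ for all of these~$\nn$.

Let $c \in \ZZ$.  If $b \notin \nn$ then $b + cwa \notin \nn$.  If $b
\in \nn$ then $\<b + cwa,\yy\>T_\nn = \<b,\yy\>T_\nn$, by Nakayama's
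lemma.  In that case, for $\fQ \subseteq \nn$, the associativity
formula for multiplicities in the catenary domain~$T_\nn$ gives
$$
  \nu_\fQ(b + cwa) \leq e\big(\yy;\, T_\nn/\<b + cwa\>\big)
  \leq \operatorname{length}\big(T_\nn/\<b,\yy\>\big) < n.
$$
Thus $g_c = 1 + cwa/b$ has $0 \leq \nu_\fQ(g_c) < n$ for all~$\fQ$, and
$\nu_\PP(g_c) = -1$ if $c \neq 0$.  For $c \neq c'$ the element $c'g_c
- cg_{c'} = c' - c$ is a unit, so at most one $g_c$ vanishes at any
given~$\fQ$.  Hence $f = g_1 \cdots g_n$ satisfies \eqref{eq:f}.

Let $z^n = f$ in $\Frac T^+$.  If $u \in \PP$ then $(uz)^n \in T$ by
\eqref{eq:f}, so multiplication by~$z$ maps $\PP$ into~$T^+$.  If $u
\in T^+$, then each conjugate of $u/z$ has value at least~$1$ at every
extension of~$\nu_\PP$, and value greater than~$-1$ at every extension
of~$\nu_\fQ$.  The same holds for their average $\tr(u/z)$.  As this
lies in $\Frac T$, where the values are integers, it lies in~$\PP$.
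So $u \mapsto \tr(u/z)$ splits the map $\PP \to T^+$.
\end{proof}

\begin{thm}\label{t:regular}
Let $R \supseteq \QQ$ be an excellent local domain with residue
field~$\kk$.  If\/ $\Tor^R_i(R^+,\kk) = 0$ for some $i \geq 1$, then
$R$ is regular.  Consequently $R$ is regular if and only if $R^+$ has
finite flat dimension over~$R$.
\end{thm}
\begin{proof}
Call a prime $\pp \subseteq R$ \emph{good} if every finitely generated
direct summand of the $R$-module $(R/\pp)^+$ has finite projective
dimension.  The zero ideal is good, since a finitely generated
module~$M$ with $\Tor_i^R(M,\kk) = 0$ has projective dimension less
than~$i$.

Suppose that $\pp$ is good and that $\qq/\pp$ has height~$1$.  The
claim is that $\qq$ is good.  Let $M$ be a finitely generated summand
of $(R/\qq)^+$.  By excellence, $M$ lies in a normal domain $T'
\subseteq (R/\qq)^+$ that is module-finite over $R/\qq$, and $M$ is a
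summand of~$T'$.  Identify $(R/\qq)^+$ with the quotient of $(R/\pp)^+$
by a prime~$Q$ lying over~$\qq$.  Lifting generators of~$T'$ and
normalizing yields a normal domain $T \subseteq (R/\pp)^+$,
module-finite over $R/\pp$, such that $T' \subseteq T/\PP$ for $\PP = Q
\cap T$.  The prime $\PP$ has height~$1$ by incomparability.

Both $T$ and $\PP$ are summands of $T^+ = (R/\pp)^+$, by the normalized
trace and Lemma~\ref{l:summand}.  So they have finite projective
dimension over~$R$, and hence so does $T/\PP$.  The normalized trace
makes $T'$ a summand of $T/\PP$.  Therefore $M$ has finite projective
dimension, proving the claim.

Following a saturated chain of primes shows that the maximal ideal is
good.  Since $\kk$ is a summand of its algebraic closure, it has finite
projective dimension, and $R$ is regular by the
Auslander--Buchsbaum--Serre theorem.  Conversely, over a regular local
ring every module has finite flat dimension.
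\end{proof}

\end{document}
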